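\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand\p{\partial}
\newcommand\la{\lambda}
\newcommand\we{\wedge}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\s{\tilde{\mathfrak s}}

\begin{document}

\title[Heavenly deformations via two-forms]{Integrable symmetric deformations\\ of heavenly equations via two-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, checkable by hand, of the Kruglikov--Morozov classification of integrable symmetric deformations of heavenly equations in 4D. The same 2-forms produce the differential invariants and the Lax pairs, and the obstruction to integrability is an Euler--Lagrange expression. For the first heavenly equation the original list is complete if the right-hand side is free of second derivatives, but not in general. We also settle the general case.
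\end{abstract}

\maketitle

\section{Introduction and main results}

The heavenly equations of self-dual gravity, classified by Doubrov and Ferapontov \cite{DF}, have infinite-dimensional symmetry algebras. Kruglikov and Morozov \cite{KM} asked which integrable equations retain a large ideal $\s$ of such an algebra. For the first heavenly (D), modified heavenly (III), Husain (II) and general heavenly (I) equations, their main result \cite[Theorem 3]{KM} is the list
\begin{alignat}{2}
&{\rm(D)}&\qquad&u_{14}u_{23}-u_{13}u_{24}=q_zu_4-q_tu_3+b,\label{eD}\\
&{\rm(III)}&&u_{24}-u_{14}u_{33}+u_{13}u_{34}=Q\,u_{34},\label{e3}\\
&{\rm(II)}&&u_{12}u_{34}-u_{13}u_{24}=Q\,u_{14},\label{e2}\\
&{\rm(I)}&&u_{12}u_{34}-u_{13}u_{24}=Q\,(u_{12}u_{34}-u_{14}u_{23}).\label{e1}
\end{alignat}
Numerical subscripts on $u$ denote derivatives in the coordinates $(x^1,\dots,x^4)=(x,y,z,t)$ of $M=\R^4$. The functions $q(z,t)$, $b(z,t)$ and $Q(t,u_4)$ are arbitrary.

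The proof in \cite{KM} reports the outcome of computing the invariants and the integrability conditions, and exhibits four Lax pairs. Berjawi, Ferapontov, Kruglikov and Novikov \cite{BFKN} later treated wider classes of types D and I by computing the Weyl tensor, and showed with computer algebra that integrability forces the Monge--Amp\`ere property. There are conceptual constructions of Lax pairs. Closed 2-forms of rank two with a parameter go back to Gindikin \cite{G}; see \cite{B} for the general heavenly equation. Panasyuk and Szereszewski \cite{PS} obtain such forms, with poles depending on the coordinates, from Nijenhuis operators. Kry\'nski \cite{Kr} derives a generalization of \eqref{e1} from twistor theory.

Our construction of Lax pairs is a variant of that in \cite{PS}, with a pole that may also depend on $u_4$. The main simplification is in the proof of completeness. The invariants are counted by inspecting at most nine quadrics. Integrability is a constraint only in case D, where one coefficient of the Frobenius condition says that the right-hand side is a \emph{null Lagrangian} in $(z,t)$. The first order null Lagrangians not involving $u$ itself are exactly the right-hand sides of \eqref{eD}. No curvature tensor is computed.

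One assertion of \cite{KM} has to be corrected. In case D the symmetry allows the right-hand side to depend on $u_{33},u_{34},u_{44}$, and it is stated there that integrability excludes this. But
\begin{equation}\label{ex}
u_{14}u_{23}-u_{13}u_{24}=1+\varepsilon u_{34},\qquad\varepsilon\ne0,
\end{equation}
has the required symmetry and is integrable: for the unknown $u+zt/\varepsilon$ it is \eqref{e2} with $Q=\varepsilon$ and with $x,z$ interchanged.

Section \ref{S2} finds the symmetric deformations. Section \ref{S3} proves the classification (Theorem \ref{T1}), that is, all of \cite[Theorem 3]{KM} except the false assertion. Section \ref{S4} replaces that assertion by an exact criterion (Theorem \ref{T2}). In particular, up to contact equivalence, \eqref{eD} gives all the integrable deformations that remain pointwise of first heavenly type.

\section{Symmetry algebras and their invariants}\label{S2}

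We work locally, near generic jets. Forms on $T^*M$ are pulled back to $M$ by $du_i=u_{ij}dx^j$. We write $\Omega^2=\Omega\we\Omega$ and
\begin{gather*}
v=dx\we dy\we dz\we dt,\qquad\alpha=dx\we dy,\\
\omega=du_4\we dt,\qquad\sigma=du_3\we dz+du_4\we dt.
\end{gather*}

\subsection{The four algebras}
A generating function $f(x^i,u_i)$ defines a contact vector field, which covers $X_f=f_{x^i}\p_{u_i}-f_{u_i}\p_{x^i}$ on $T^*M$. The algebras $\s$ in \cite[Theorem 3]{KM} are spanned by the following generating functions.
\begin{itemize}
\item[(D)] $H$ and $H_xu_2-H_yu_1$, for all $H(x,y)$.
\item[(III)] $H$, $\ H_yz-H_xu_3$ and $H_yu_1-H_xu_2+\frac12(H_{yy}z^2-2H_{xy}zu_3+H_{xx}u_3^2)$, for all $H(x,y)$.
\item[(II)] $H$ and $H_zu_2-H_yu_3$, for all $H(y,z)$, and all $f(x,u_1)$.
\item[(I)] All $f(x,u_1)$, all $f(y,u_2)$ and all $f(z,u_3)$.
\end{itemize}
A \emph{symmetric deformation} is a second order equation $F=0$ with non-degenerate symbol, where $F$ is a differential invariant of $\s$.

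In case D the algebra preserves $z,t,u_3,u_4$ and $\alpha$. In the other cases it preserves $t,u_4$ and two closed forms $A,B$:
\[
\begin{array}{c|c|c|c}
&A&B&\frac12(A+\la B)^2\\[2pt]\hline
{\rm III}&dz\we dx+du_3\we dy&dy\we dx&-S\,v\\
{\rm II}&dx\we du_1&dz\we dy&-\la S\,v\\
{\rm I}&dx\we du_1&dy\we du_2&\la(P-S)\,v
\end{array}
\]
Indeed, in cases II and I these are area forms of planes on which $\s$ acts by Hamiltonian fields. In case III the three kinds of generators give the exact forms $\iota_{X_f}A=0,\ dH,\ d(H_yz-H_xu_3)$ and $\iota_{X_f}B=0,\ 0,\ dH$.

In the last column $P$ is the left-hand side of \eqref{e3}, \eqref{e2} or \eqref{e1}, and $S$ is the coefficient of $Q$ on the right. Multiplying out, we also have
\begin{equation}\label{PS}
A\we\omega=P\,v,\qquad B\we\omega=-S\,v,\qquad\sigma^2=2I_{\rm D}\,v,
\end{equation}
where $I_{\rm D}=u_{14}u_{23}-u_{13}u_{24}$.

\subsection{Differential invariants}

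\begin{prop}\label{P1}
The invariants of $\s$ of order at most two are the functions of $P/S,t,u_4$ in cases {\rm III, II, I}, and the functions of $I_{\rm D},z,t,u_3,u_4,u_{33},u_{34},u_{44}$ in case {\rm D}.
\end{prop}

\begin{proof}
The ratio of the pull-backs of two invariant 4-forms is an invariant. By \eqref{PS} this applies to $P/S$. In case D the form $v=\alpha\we dz\we dt$ is invariant, so it applies to $I_{\rm D}$, and also to $u_{3r}=\alpha\we du_r\we dt/v$ and $u_{4r}=\alpha\we dz\we du_r/v$ for $r=3,4$.

Conversely, $\s$ contains the generating functions $1,x^i,u_i$ for $i\le3$ (for $i\le2$ in case D). Hence an invariant does not depend on $u$ or on these $x^i,u_i$. It remains to see that generic orbits in the 10-dimensional space of Hessians have dimension at least 9 (at least 6 in case D).

Represent a Hessian by a quadratic form $u$. By the prolongation formula, a homogeneous quadratic generating function $f$ moves it with velocity $f(x^i,\p u/\p x^i)$. This is polynomial in $u$, so it suffices to check the rank at one point. Up to constant factors, the quadratic generators give the following velocities.
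\begin{itemize}
\item[(D)] At $u=xz+yt$: $\ x^2,xy,y^2;\ \ xt,\,xz-yt,\,yz$.
\item[(III)] At $u=zt$: the same six, and $t^2,zt,z^2$.
\item[(II)] At $u=xy+xt+zt$:\\ $y^2,yz,z^2;\ \ yt,\,xy-zt,\,xz;\ \ x^2,\,x(y+t),\,(y+t)^2$.
\item[(I)] At $u=x(y+z)+t(z-y)$:\\ $x^2,(x-t)^2,(x+t)^2;\ \ y^2,z^2,(y+z)^2;\ \ x(y+z),\,y(x-t),\,z(x+t)$.
\end{itemize}
Each list is linearly independent.
\end{proof}

In particular $u_{44}$, listed in \cite{KM} in case II, is not an invariant, and no integrability argument is needed to remove it.

Non-degeneracy of the symbol lets us solve $F=0$ for $P/S$, respectively for $I_{\rm D}$. So the symmetric deformations are \eqref{e3}--\eqref{e1} and
\begin{equation}\label{gD}
u_{14}u_{23}-u_{13}u_{24}=Q(z,t,u_3,u_4,u_{33},u_{34},u_{44}).
\end{equation}
The symbol degenerates when $Q\equiv0$ in cases D, II, I, and when $Q\equiv1$ in case I. From now on $Q$ avoids these values.

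\section{Integrable symmetric deformations}\label{S3}

\subsection{The classification}
The words ``on solutions'' mean modulo the equation and its total derivatives. A 2-plane in $TM$ is \emph{null} if the symbol vanishes on its annihilator. A \emph{Lax pair} is a rank 2 distribution on $M\times\R(\la)$, depending on a finite jet of $u$, which on solutions is Frobenius integrable and projects to null 2-planes $\Pi(\la)$ with $\p_\la\Pi\ne0$. An equation with a Lax pair is called \emph{integrable}. Terms with $\p_\la$ are allowed, which only strengthens the necessity statements below.

The nullity requirement, also noted in \cite[\S4.1]{KM}, discards only trivial pairs. Namely, by \cite[Theorem 1]{CK} the planes are automatically null if the Frobenius condition holds on solutions but not identically, both for the pair and for every pair that agrees with it on solutions.

\begin{theorem}\label{T1}
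{\rm(a)} The symmetric deformations of types {\rm III, II, I} are \eqref{e3}--\eqref{e1}, and those of type {\rm D} are \eqref{gD}.

{\rm(b)} Equations \eqref{eD}--\eqref{e1} have Lax pairs without $\p_\la$.

{\rm(c)} If \eqref{gD} is integrable, then the Euler--Lagrange expression of $\int Q\,dz\,dt$ vanishes identically. If moreover $Q$ is free of second derivatives, then the equation is \eqref{eD}.
\end{theorem}

Part (a) was proved in Section \ref{S2}. Below, a prime denotes $\p_\la$.

\subsection{Lax pairs: proof of (b)}
(D) Let $Q=q_zu_4-q_tu_3+b$. For fixed $\la$ the form
\[
\Omega=\alpha+d\Bigl(\frac{u_3\,dz+u_4\,dt}{\la+q}\Bigr)-\frac{b\,dz\we dt}{(\la+q)^2}
=\alpha+\frac{\sigma}{\la+q}-\frac{Q\,dz\we dt}{(\la+q)^2}
\]
is closed, and $\Omega^2=2(I_{\rm D}-Q)\,v/(\la+q)^2$. Also $(\Omega')^2=2I_{\rm D}v/(\la+q)^4\ne0$.

(III, II, I) The form $g\,\omega$ is closed for every function $g(t,u_4)$. Hence so is
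\[
\Omega=A+\la B+g\,\omega,\qquad g=\frac1{Q-\la},\quad\frac{\la}{Q-\la},\quad\frac{\la(1-Q)}{Q-\la}
\]
in the three respective cases. The table and \eqref{PS} give
\[
\Omega^2=\frac{2\rho}{Q-\la}\,(P-QS)\,v,\qquad\rho=1,\quad\la,\quad\la(1-\la),
\]
and $(\Omega')^2=-2g'S\,v\ne0$.

In all four cases the equation is therefore $\Omega^2=0$. Differentiating it twice in $\la$ gives $\Omega\we\Omega''=-(\Omega')^2\ne0$. So on solutions $\Omega$ is a closed form of rank two, and $\Pi=\ker\Omega$ is integrable. The plane moves with $\la$, since $\Omega'$ has rank four.

Finally, replacing $u_{ij}$ by $u_{ij}+\varepsilon\xi_i\xi_j$ adds $\varepsilon\xi_i\,\xi$ to $du_i$, and so changes $\Omega$ by a form divisible by $\xi=\xi_idx^i$. If $\xi$ annihilates $\Pi$, then $\xi\we\Omega=0$ and $\Omega^2$ remains zero. Thus the symbol vanishes at $\xi$, and $\Pi$ is null. \qed

\begin{rk}
After an affine change of $\la$, these kernels are the Lax pairs written in \cite{KM}.
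\end{rk}

\subsection{The obstruction: proof of (c)}
We begin with a version, for 2-forms, of the uniqueness of the normal lift in \cite[\S1]{CK}.

\begin{lem}\label{L1}
Let $\Omega(\la)$ be 2-forms on $M$ with $\Omega^2=0$ and $(\Omega')^2\ne0$. Suppose that on $M\times\R$
\[
d\Omega=\phi\we\Omega+\eta\we\Omega',\qquad\eta=d\la+c-\la k,
\]
where $\phi,c,k$ are 1-forms on $M$. Then the planes $\ker\Omega(\la)$ lift to an integrable rank 2 distribution if and only if
\begin{equation}\label{frob}
(dc+c\we k-\la\,dk)\we\Omega=0.
\end{equation}
\end{lem}

\begin{proof}
A 2-form on $M$ vanishes on $\ker\Omega$ exactly when its product with $\Omega$ is zero. In particular $\Omega'$ does. So if $X,Y$ span a lift, Cartan's formula gives
\[
\iota_{[X,Y]}\Omega=-\iota_Y\iota_Xd\Omega=\eta(Y)\,\iota_X\Omega'-\eta(X)\,\iota_Y\Omega'.
\]
As $\Omega'$ is non-degenerate, this vanishes precisely for the lift $\eta=0$. That lift is integrable if and only if $d\eta$ vanishes on it. There $d\la=\la k-c$, so $d\eta=dc+c\we k-\la\,dk$.
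\end{proof}

Now consider \eqref{gD}. It can be solved for $u_{23}$, and the derivatives of $u$ not divisible by $\p_y\p_z$ are free coordinates on its prolongation. Therefore
\begin{itemize}
\item[$(*)$] a relation without $y$-derivatives that holds on solutions holds identically.
\end{itemize}

Let the indices $r,s$ run over $3,4$, and let $D_r$ be the total derivatives. Put $\bar df=(D_xf)\,dx+(D_yf)\,dy$ and $\varpi_r=\bar du_r$. On solutions $\sigma=\varpi_r\we dx^r$ and $\varpi_3\we\varpi_4=-Q\alpha$, so that
\begin{equation}\label{ws}
\varpi_3\we\sigma=-Q\,\alpha\we dt,\qquad\varpi_4\we\sigma=Q\,\alpha\we dz.
\end{equation}
Write $Q^r=\p Q/\p u_r$, and let $Q^{rs}=Q^{sr}$ be the derivatives in $u_{rs}$, normalized by $\bar dQ=Q^r\varpi_r+Q^{rs}\,\bar du_{rs}$. The Euler--Lagrange expression of $Q$ is $-D_rE^r$, where
\[
E^r=Q^r-D_sQ^{rs}.
\]

The symbol of \eqref{gD} at a covector $\xi=p^r\varpi_r+\xi_r\,dx^r$ equals
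\begin{equation}\label{symb}
Q\,p^r\xi_r-Q^{rs}\xi_r\xi_s.
\end{equation}
This quadric contains $\langle dx,dy\rangle$. Its other planes form two families: those meeting $\langle dx,dy\rangle$ in a line, and those transversal to it. The annihilator of $\Pi$ moves in one of these families, so we may take the parameter of that family as the spectral parameter.

\smallskip
\emph{The first family has no integrable lift.} Put $h=u_1+\la u_2$, $h_i=D_ih$ and $R=Q^{rs}h_rh_s/Q$. By \eqref{symb}, the plane of this family through $dy-\la\,dx$ also contains $h_r\,dx^r+R\,dx$. So a lift is spanned by $Z+n\p_\la$ and $Y$, where
\[
Z=h_4\p_z-h_3\p_t,\qquad Y=\p_x+\la\p_y+Y^r\p_{x^r}+m\p_\la,\qquad Y^rh_r=-R.
\]
Their commutator kills $x$. If the lift is integrable, the commutator is thus a multiple of $Z+n\p_\la$. Apply it to $y$, $\la$ and $h$ in turn. Since $Zh=0$ and $Zu_2=Q$, we obtain
\[
n=0,\qquad Zm=0,\qquad Z(h_1+\la h_2-R)+mQ=0.
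\]
Hence $Z\bigl(Q^{-1}Z(h_1+\la h_2-R)\bigr)=0$. This is polynomial in $\la$, so it holds at $\la=0$. There it has no $y$-derivatives, and it contains $u_{1133}$ with the coefficient $u_{14}^2/Q$. This contradicts $(*)$.

\smallskip
\emph{The second family.} By \eqref{symb} its planes are spanned by
\[
\zeta^3=dz+\frac{Q^{3s}\varpi_s+\la\varpi_4}{Q},\qquad\zeta^4=dt+\frac{Q^{4s}\varpi_s-\la\varpi_3}{Q}.
\]
Thus $\Pi$ is the kernel of $\Omega=Q\,\zeta^3\we\zeta^4=\beta+\la\sigma-\la^2\alpha$, where
\[
\beta=Q\,dz\we dt+Q^{3s}\varpi_s\we dt-Q^{4s}\varpi_s\we dz-\det(Q^{rs})\,\alpha .
\]
Up to the last term, $\beta$ is the Poincar\'e--Cartan form of $Q$, with the $u_r$ as dependent variables. Modulo forms divisible by $\alpha$,
\begin{equation}\label{db}
d\beta\equiv\bigl(\bar dQ-D_r(Q^{rs}\varpi_s)\bigr)\we dz\we dt=E^r\varpi_r\we dz\we dt.
\end{equation}
Together with \eqref{ws} this shows that
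\[
d\beta=k\we\beta+c\we\sigma,\qquad k=E^r\varpi_r/Q,
\]
for some $c\in\langle dx,dy\rangle$, which we need not compute. Since $c\we\alpha=k\we\alpha=0$, we get $d\Omega=k\we\Omega+(d\la+c-\la k)\we\Omega'$. Also $(\Omega')^2=\sigma^2\ne0$, so Lemma \ref{L1} applies. By \eqref{ws}, the coefficient of $\la^2$ in \eqref{frob} is
\[
-d(k\we\sigma)=d\bigl(\alpha\we(E^3dt-E^4dz)\bigr)=(D_rE^r)\,v.
\]
By $(*)$, $D_rE^r$ vanishes identically, as claimed.

If $Q=Q(z,t,u_3,u_4)$, this identity reads
\[
Q_{u_ru_s}u_{rs}+Q_{zu_3}+Q_{tu_4}=0.
\]
So $Q=Q^3u_3+Q^4u_4+b$ with coefficients depending on $z,t$, and $\p_zQ^3+\p_tQ^4=0$. Hence $Q^3=-q_t$ and $Q^4=q_z$ for some $q(z,t)$. Theorem \ref{T1} is proved. \qed

\begin{rk}
For first order $Q$ we have $k=\bar d\log|Q|$. The condition $dk\we\sigma=0$ is then an instance of the known fact that an anti-self-dual K\"ahler metric is scalar-flat; see \cite{DW}.
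\end{rk}

\section{Second derivatives in case D}\label{S4}

Example \eqref{ex} shows that the last hypothesis in Theorem \ref{T1}(c) cannot be dropped. The other coefficients of \eqref{frob} tell us what happens without it. We use Lychagin's description of Monge--Amp\`ere operators by 2-forms, and of divergent ones by closed forms \cite{KLR}.

Let $N=\R^4(z,t,u_3,u_4)$, with the symplectic form $\sigma$. A 2-form $\theta$ on $N$ defines $Q_\theta$ by $\theta\we\alpha=Q_\theta v$. In this way we get all combinations of $1$, $u_{rs}$ and $u_{33}u_{44}-u_{34}^2$ with coefficients on $N$, and $Q_\theta=0$ exactly when $\theta$ is a multiple of $\sigma$. Define functions $\tau,\delta$, an operator $K$ on 1-forms, and a 1-form $\nu$ by
\begin{gather*}
(\theta+\la\sigma)^2=(\la^2+\tau\la+\delta)\,\sigma^2,\\
\xi\we\theta=K\xi\we\sigma,\qquad\nu=K\,d\tau-d\delta.
\end{gather*}
At a point where $\tau^2\ne4\delta$, the group $\mathrm{Sp}(4,\C)$ brings $\theta$ to the form $\mu_1\,du_3\we dz+\mu_2\,du_4\we dt$ with $\mu_1\ne\mu_2$. For such forms, and so by continuity for all,
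\begin{equation}\label{CH}
\bar KK=\delta,\qquad\text{where }\bar K=\tau-K.
\end{equation}

\begin{theorem}\label{T2}
Equation \eqref{gD} is integrable if and only if $Q=Q_\theta$ for a closed form $\theta$ such that $d\nu$ and $d(\bar K\nu)$ are multiples of $\sigma$.

If in addition $\tau^2\equiv4\delta$, the equation is contact equivalent to \eqref{eD}. If $\tau^2\ne4\delta$, it is not: freezing the 1-jet then gives Husain's equation, up to $\mathrm{Sp}(8,\C)$.
\end{theorem}

\begin{proof}
\emph{The closed form.} Let the equation be integrable, so that $D_rE^r=0$. The fourth order terms of this identity say that all second derivatives of $Q$ in $u_{33},u_{34},u_{44}$ vanish, except for two related by $Q_{u_{34}u_{34}}+2Q_{u_{33}u_{44}}=0$. All third derivatives in these variables then vanish, and so $Q=Q_\theta$ for some $\theta$.

Expand $\theta$ by means of $du_r=u_{rs}dx^s+\varpi_r$. The part free of $\varpi_r$ is $Q\,dz\we dt$, and the part linear in $\varpi_r$ gives the variation of $Q$ in $u_{rs}$. Hence $\theta-\beta\in\langle\sigma,\alpha\rangle$. Adding a multiple of $\sigma$ we arrange $\theta\we\sigma=0$. As $\beta\we\sigma=0$, we then have $\theta-\beta\in\langle\alpha\rangle$.

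Write $d\theta=\gamma\we\sigma$ on $N$. Comparison with \eqref{db} gives $\gamma\equiv E^3dt-E^4dz$ modulo $dx,dy$. So $Q_{d\gamma}=D_rE^r=0$, and $d\gamma$ is a multiple of $\sigma$. Since $d\gamma\we\sigma=d^2\theta=0$, we get $\gamma=df$. Now replace $\theta$ by the closed form $\theta-f\sigma$.

\smallskip
\emph{The criterion.} Let $Q=Q_\theta$ with $\theta$ closed. The equation is $\sigma^2=2\theta\we\alpha$. After a shift of $\la$, the second family is given by
\[
\Omega=\theta+\la\sigma-(\la^2+\tau\la+\delta)\,\alpha,
\]
the coefficient of $\alpha$ being fixed by $\Omega^2=0$. On solutions $dz,dt,du_3,du_4$ is a coframe of $M$, so $K$ acts on 1-forms on $M$. By \eqref{ws} we can define $J\xi\in\langle dx,dy\rangle$ by $\xi\we\alpha=J\xi\we\sigma$. Then Lemma \ref{L1} applies with $\phi=0$, $c=-J\,d\delta$ and $k=J\,d\tau$. The forms $dc$, $dk$, $c\we k$ have zero product with $\alpha$ and with $\sigma$, so we may replace $\Omega$ by $\theta$ in \eqref{frob}.

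Changing $\theta$ to $\theta+\varepsilon\alpha$ changes $(K,\tau,\delta)$ to $(K+\varepsilon J,\tau,\delta+\varepsilon)$. The term of \eqref{CH} linear in $\varepsilon$ is $KJ=J\bar K-1$, that is,
\[
J\xi\we\theta=\bar K\xi\we\alpha-\xi\we\sigma.
\]
Taking $\xi=d\tau$ and $\xi=d\delta$, we find
\begin{align*}
dk\we\theta&=d(\bar K\,d\tau)\we\alpha=-d\nu\we\alpha,\\
(dc+c\we k)\we\theta&=\bigl(d\delta\we d\tau-d(\bar K\,d\delta)\bigr)\we\alpha=d(\bar K\nu)\we\alpha.
\end{align*}
By $(*)$, both vanish on solutions exactly when $d\nu$ and $d(\bar K\nu)$ are multiples of $\sigma$.

\smallskip
\emph{The case $\tau^2\equiv4\delta$.} Put $q=\tau/2$, $\theta_0=\theta-q\sigma$ and $K_0=K-q$. Then $K_0^2=0$, $\nu=2K_0\,dq$ and $\bar K\nu=q\nu$. By the criterion, the decomposable form $dq\we\nu=d(q\nu)-q\,d\nu$ is a multiple of $\sigma$, hence zero. As $K_0$ is nilpotent, this forces $K_0\,dq=0$, or $dq\we\theta_0=0$.

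We also have $\theta_0\ne0$ and $\theta_0^2=\theta_0\we\sigma=0$. So $\ker\theta_0$ is a Lagrangian distribution annihilated by $dq$. It is integrable, because $\iota_Y\iota_Xd\theta_0=-\iota_Y\iota_X(dq\we\sigma)=0$ for its sections $X,Y$.

Choose new Darboux coordinates $z,t,u_3,u_4$ on $N$ in which the leaves are the level sets of $(z,t)$. This change lifts to a contact transformation fixing $x,y,u_1,u_2$, and the equation remains $\sigma^2=2\theta\we\alpha$. In the new coordinates $q=q(z,t)$ and $\theta_0=Q\,dz\we dt$. The form
\[
\theta-d\bigl(q\,(u_3\,dz+u_4\,dt)\bigr)=(Q-q_zu_4+q_tu_3)\,dz\we dt
\]
is closed, so its coefficient is a function $b(z,t)$. This is \eqref{eD}.

\smallskip
\emph{The case $\tau^2\ne4\delta$.} The frozen equation is equivalent to $I_{\rm D}=(\mu_2-\mu_1)u_{34}$, which is Husain's. Freezing \eqref{eD} gives the first heavenly equation. Contact transformations act on frozen equations through $\mathrm{Sp}(8,\C)$, and these two equations lie in different orbits \cite{DF}.
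\end{proof}

\begin{rk}
For any functions $f(z,u_3)$ and $g(t,u_4)$, the closed form $\theta=g\,du_4\we dt-f\,du_3\we dz$ has $\nu=0$. Thus $I_{\rm D}=(f+g)\,u_{34}$, with $f+g\ne0$, is an integrable symmetric deformation of type D that is not equivalent to \eqref{eD}.
\end{rk}

\section{Conclusion}

The arbitrary function in \eqref{e3}--\eqref{e1} appears because every 2-form on the plane $(t,u_4)$ is closed. The right-hand side of \eqref{eD} has its special shape because it must be a null Lagrangian. The additional equations of Husain type are characterized by Theorem \ref{T2}, but we have not reduced them to normal forms. Nor have we treated the smaller ideals that \cite{KM} considers after its main theorem.

\end{document}
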